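\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Criterion}{Syzygy Criterion}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\CC{\mathcal{C}}
\def\GG{\mathcal{G}}
\def\NN{\mathcal{N}}
\def\WW{\mathcal{W}}
\def\<{\langle}
\def\>{\rangle}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Lattice polytopes with long edges]{Lattice polytopes with long edges and Property $N_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

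\begin{abstract}
We show that an $n$-dimensional lattice polytope satisfies Property $N_p$ if all of its edges have lattice length at least $p+4(n+1)^2$. For smooth polytopes, length $\max\{6n,n+p\}$ suffices. This extends Gubeladze's long edge theorem from normality to all higher syzygies, and gives a version of the theorem of Hering, Schenck, and Smith with no divisibility hypothesis. The proofs adapt the rounding of fractional lattice points behind Payne's diagonal splittings.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a lattice of rank $n\geq 1$, and let $P$ be an $n$-dimensional lattice polytope in $M_\R=M\otimes_\Z\R$. The lattice points in the dilates of $P$ form a basis for a graded algebra $R_P=\bigoplus_{k\geq 0}\C[kP\cap M]$. This algebra is a module over the polynomial ring $S$ with one variable for each lattice point in $P$. Say that $P$ \emph{satisfies $N_p$} if
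\[
\Tor_i^S(R_P,\C)_{i+j}=0 \quad \mbox{ for } 0\leq i\leq p \mbox{ and } j\geq 2.
\]
Thus $N_0$ says that $P$ is normal, in the sense that the lattice points in $P$ generate $R_P$. Property $N_1$ says in addition that the toric ideal is generated by quadrics, and $N_p$ says that the next $p-1$ modules of syzygies are linear as well.

The \emph{length} of an edge is one less than the number of lattice points on it. If $(X,L)$ is the polarized toric variety of $P$, then the edge lengths are the degrees of $L$ on the invariant curves in $X$.

\begin{theorem}\label{main}
Let $P$ be an $n$-dimensional lattice polytope, and let $p\geq 0$ be an integer. If every edge of $P$ has length at least $p+4(n+1)^2$, then $P$ satisfies $N_p$.
\end{theorem}

\noindent The model for such a statement is Green's theorem that a line bundle of degree at least $2g+1+p$ on a curve of genus $g$ satisfies $N_p$ \cite{Green}. For toric varieties of arbitrary dimension, the standard result is due to Hering, Schenck, and Smith, who showed that the dilate $cQ$ of an $n$-dimensional lattice polytope satisfies $N_p$ for all integers $c\geq n-1+p$ \cite{HSS}. Their proof uses Castelnuovo--Mumford regularity with respect to $Q$, and so it needs the edge lengths to have a large common factor.

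The problem of replacing this divisibility by a numerical hypothesis was posed for $p=0$ at an Oberwolfach workshop in 2007 \cite{HHM}. Gubeladze solved that case with the bound $4n(n+1)$ \cite{Gubeladze}, which Haase and Hofmann lowered to $2n(n+1)$ \cite{HaaseHofmann}. For polygons, $N_p$ is governed by the number of lattice points on the boundary; see \cite{GP, HSS}. In general dimension we know of no earlier bound depending only on $n$ and $p$, for any $p\geq 1$, even when $X$ is smooth. Theorem~\ref{main} gives such a bound, with the same coefficient of $p$ as in the theorem on dilates. It does not improve on \cite{HaaseHofmann} for $p=0$.

\begin{remark}
Our starting point is Payne's proof that lattice polytopes cut out by classical root systems are normal \cite{PayneRoots, PayneSplittings}. He chooses a representative for each class in $\frac1q M/M$ inside a suitable small polytope, and these representatives give a splitting of the $q$-th power map that is compatible with the diagonal. We also choose such representatives, but inside a small dilate of $P$ itself, and we let $q$ grow. The new requirement is that the choices made at nearby points differ by chains of primitive edge vectors. This is what makes each additional syzygy cost only one unit of edge length. See Section~\ref{proofs}.
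\end{remark}

Recall that $P$ is \emph{smooth} if the primitive edge vectors at each vertex form a basis for $M$. In this case the dependence on the dimension can be made linear.

\begin{theorem}\label{smooth}
Let $P$ be a smooth $n$-dimensional lattice polytope, and let $p\geq 0$ be an integer. If every edge of $P$ has length at least $\max\{6n,\,n+p\}$, then $P$ satisfies $N_p$.
\end{theorem}

\noindent For $p\geq 5n$, this is within one of the bound in \cite{HSS}. Since an ample line bundle has positive degree on every curve, the two theorems apply to products of unrelated ample line bundles.

\begin{corollary}
A tensor product of $k$ ample line bundles on a normal projective toric variety of dimension $n$ satisfies $N_p$ if $k\geq p+4(n+1)^2$. If the variety is smooth, then $k\geq\max\{6n,n+p\}$ suffices.
\end{corollary}

\begin{remark}
Bounds linear in $n+p$ are known for adjoint bundles $K_X+mA$ on smooth projective varieties, when $A$ is very ample \cite{EL} or ample and globally generated \cite{BangereLacini}. These again involve a large multiple of a single line bundle. We also recall a recent preprint of Song, Wen, and Zhu that obtains the edge length bound $n-1+p$ for smooth toric varieties whose fans satisfy additional conditions, including a unimodularity condition. We have not been able to consult it, and nothing below depends on it.
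\end{remark}

Linear growth in $p$ cannot be avoided in either theorem, and some growth in $n$ is necessary in Theorem~\ref{main}. We do not know whether the quadratic term there can be replaced by a linear one. See Section~\ref{lower}.

\section{Preliminaries}\label{preliminaries}

We work over $\C$, and refer to \cite{CLS} for toric varieties and \cite{Lazarsfeld} for regularity and vanishing theorems. Throughout, $\ell$ is a positive integer such that every edge of $P$ has length at least $\ell$, and
\[
\delta=1/\ell.
\]

Let $(X,L)$ be the polarized toric variety of $P$. The line bundle $L$ is ample and globally generated. For $k\geq 0$, the characters $\chi^m$ with $m\in kP\cap M$ form a basis for $H^0(L^k)$, and $H^i(L^k)=0$ for $i>0$. Set $V=H^0(L)$, and define a vector bundle $\KK$ by the exact sequence
\begin{equation}\label{kernel}
0\longrightarrow \KK\longrightarrow V\otimes\OO_X\longrightarrow L\longrightarrow 0.
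\end{equation}
It is standard that $\Tor_i^S(R_P,\C)_{i+j}$ vanishes if $H^1(\bigwedge^{i+1}\KK\otimes L^{j-1})$ does; see \cite[Section~1]{EL}. In characteristic zero, exterior powers are summands of tensor powers. Therefore $P$ satisfies $N_p$ provided that
\begin{equation}\label{goal}
H^1(\KK^{\otimes m}\otimes L^j)=0\quad\mbox{ for } 1\leq m\leq p+1 \mbox{ and } j\geq 1.
\end{equation}

Let $\varphi_q:X\to X$ be the finite morphism that extends the $q$-th power map on the dense torus. Then $\varphi_q^*L=L^q$ and $\varphi_q^*\chi^m=\chi^{qm}$. We use these maps to twist by fractional powers of $L$.

\begin{definition}
Let $E$ be a vector bundle on $X$ and let $s$ be a rational number. We write $H^i(E\<s\>)=0$ if
\[
H^i(\varphi_q^*E\otimes L^{qs})=0
\]
for every positive integer $q$ such that $qs$ is an integer.
\end{definition}

\noindent This is a toric analogue of Arapura's Frobenius amplitude \cite{Arapura}, and of the fractional twists on abelian varieties used by Jiang and Pareschi \cite{JP} and by Caucci \cite{Caucci}.

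\begin{lemma}\label{splitting}
To prove that $H^i(E\<s\>)=0$, it is enough to consider sufficiently large multiples $q$ of any fixed positive integer.
\end{lemma}

\begin{proof}
The sheaf $\varphi_{k*}\OO_X$ is spanned locally by characters with exponents in $\frac1kM$. Discarding those whose exponents are not in $M$ splits the inclusion of $\OO_X$, as in \cite{PayneSplittings}. By the projection formula, $H^i(\varphi_q^*E\otimes L^{qs})$ is then a summand of $H^i(\varphi_{kq}^*E\otimes L^{kqs})$.
\end{proof}

\begin{example}\label{covering}
Let $s\geq 0$. By \eqref{kernel}, we have $H^1(\KK\<s\>)=0$ if and only if every rational point of $(1+s)P$ lies in $z+sP$ for some lattice point $z\in P$. This is a covering condition of the kind studied in \cite{Gubeladze}. Like Payne's criterion for diagonal splitting, it asks for representatives of classes in $\frac1qM/M$ inside a given polytope.
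\end{example}

\begin{example}
A diagonal splitting does not by itself control syzygies. The Birkhoff polytope of $3\times3$ doubly stochastic matrices is diagonally split, but its toric ideal is generated by a cubic. The assertions about the Koszul property in \cite{PayneRoots, PayneSplittings} were corrected accordingly in \cite{CHPTW}, and we make no use of them.
\end{example}

We will need resolutions in which the degrees grow at a rate that is independent of the sheaf.

\begin{lemma}\label{resolution}
Let $B$ be a vector bundle such that $H^i(B\otimes L^k)=0$ for all $i>0$ and $k\geq r$. Then there is an exact sequence
\[
\cdots\longrightarrow C_2\longrightarrow C_1\longrightarrow B\longrightarrow 0,
\]
where $C_1=H^0(B\otimes L^{r+n})\otimes L^{-r-n}$ and $C_j$ is a finite sum of copies of $L^{-r-jn}$.
\end{lemma}

\begin{proof}
The bundle $B$ is $(r+n)$-regular with respect to $L$. By Mumford's theorem \cite[Theorem~1.8.5]{Lazarsfeld}, the map $C_1\to B$ is surjective, and it is surjective on global sections after twisting by $L^k$ for any $k\geq r+n$. Its kernel therefore satisfies the hypothesis with $r+n$ in place of $r$, and we repeat.
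\end{proof}

\begin{definition}
Let $t\in[0,1]$ be rational. A vector bundle $E$ \emph{has level} $t$ if $H^1(E\<s\>)=0$ for all $s\geq t$, and $H^i(E\<s\>)=0$ for all $i\geq 2$ and $s\geq 0$.
\end{definition}

Pulling back \eqref{kernel} by $\varphi_q$ and twisting gives multiplication maps
\[
\mu_{q,s}: V\otimes H^0(\varphi_q^*E\otimes L^{qs})\longrightarrow H^0(\varphi_q^*E\otimes L^{q+qs}),
\]
in which $\chi^z\in V$ acts as $\chi^{qz}$. Both of our theorems follow from the next statement. The induction is patterned on the one in \cite{HSS}, with $L^\delta$ playing the part of the root of $L$ that is available there.

\begin{Criterion}
Let $\tau\geq\delta$ be rational. Suppose that, for every vector bundle $E$ of level $t$ and every rational $s\geq\max\{t+\delta,\tau\}$, the map $\mu_{q,s}$ is surjective for all sufficiently large and divisible $q$. If $\tau+p\delta\leq 1$, then $P$ satisfies $N_p$.
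\end{Criterion}

\begin{proof}
Suppose $E$ has level $t$, and that $t'=\max\{t+\delta,\tau\}$ is at most one. We claim that $\KK\otimes E$ has level $t'$. Consider the exact sequence
\[
0\to\varphi_q^*(\KK\otimes E)\otimes L^{qs}\to V\otimes\varphi_q^*E\otimes L^{qs}\to\varphi_q^*E\otimes L^{q+qs}\to 0.
\]
If $i\geq 2$ and $s\geq 0$, then $H^i$ of the middle term vanishes. So does $H^{i-1}$ of the last term, because $1+s\geq t$. Hence $H^i$ of the first term vanishes. If $s\geq t'$, then $H^1$ of the middle term vanishes, so $H^1$ of the first term is the cokernel of $\mu_{q,s}$. The claim follows by Lemma~\ref{splitting}.

Now $\OO_X$ has level zero. By induction, $\KK^{\otimes m}$ has level $\tau+(m-1)\delta$ for $1\leq m\leq p+1$. Taking $q=1$ gives \eqref{goal}.
\end{proof}

\section{Proof of the main result}\label{proofs}

In this section we assume that $\ell\geq 4(n+1)^2$.

Let $F$ be a face of $P$, possibly $P$ itself. An \emph{edge vector} of $F$ at a vertex $v$ is a primitive lattice vector $u$ pointing from $v$ along an edge of $F$. Then $v+\ell u$ is in $F$, and $-u$ is an edge vector at the other end of the edge. Let $\Lambda_F$ be the affine lattice of all points obtained from a vertex of $F$ by adding edge vectors of $F$. It contains every vertex of $F$, since the graph of $F$ is connected. Let $\|\cdot\|_F$ be the norm on the span of $F-F$ whose unit ball is $F-F$. If $F'$ is a face of $F$, then $\Lambda_{F'}\subset\Lambda_F$, and $\|u\|_F\leq\|u\|_{F'}$ whenever the latter is defined.

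For $w\in F$ and $0\leq\theta\leq c$, say that a point $x\in cF$ \emph{has weight $\theta$ at $w$} if
\[
x\in\theta w+(c-\theta)F.
\]
In this case it also has any smaller weight at $w$. Suppose $F$ has dimension $k$. By Carath\'eodory's theorem, every point of $F$ has weight $1/(k+1)$ at some vertex. The centroid $b_F$ has weight $1/(k+1)$ at \emph{every} point of $F$, by the classical inclusion $b_F-F\subset k(F-b_F)$.

\begin{proposition}\label{decomposition}
For any $\sigma>0$ there is a continuous map $\rho:(1+\sigma)P\to P$ with the following property. If $F$ is the smallest face containing $\rho(y)$, then $y-\rho(y)$ lies in $\sigma P$ and has weight $\sigma/(n+1)$ at every point of $F$.
\end{proposition}

\begin{proof}
Use the barycentric subdivision of $P$ whose vertices are the centroids of the faces. Each $y\in(1+\sigma)P$ can be written as
\[
y=\beta_0b_{F_0}+\cdots+\beta_nb_{F_n},
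\]
where $F_0\subset\cdots\subset F_n$ is a flag of faces and the $\beta_j$ are nonnegative with sum $1+\sigma$. The nonzero terms are uniquely determined by $y$. Set
\[
\gamma_j=\min\{1,\beta_0+\cdots+\beta_j\}-\min\{1,\beta_0+\cdots+\beta_{j-1}\},
\]
and let $\rho(y)=\sum\gamma_jb_{F_j}$. This depends only on the nonzero terms, and it is continuous on each of the finitely many closed simplices, so it is continuous.

Let $k$ be the largest index with $\gamma_k>0$. Then $\rho(y)$ is in the relative interior of $F_k$, and $\gamma_j=\beta_j$ for $j<k$. Hence
\[
y-\rho(y)=\sum_{j\geq k}(\beta_j-\gamma_j)b_{F_j},
\]
with nonnegative coefficients whose sum is $\sigma$. Each centroid appearing here has weight $1/(n+1)$ at every point of $F_k$, and the proposition follows.
\end{proof}

Next we round points of a face to $\Lambda_F$. As in \cite{Gubeladze}, we use parallelepipeds spanned by the edge vectors at a vertex. A \emph{path} in $F$ is a finite sequence of points of $\Lambda_F\cap F$ whose successive differences are edge vectors of $F$.

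\begin{proposition}\label{paths}
Let $F$ be a face of $P$, with distances measured by $\|\cdot\|_F$.
\begin{enumerate}
\item Every point of $F$ is within distance $n\delta$ of a point of $\Lambda_F\cap F$.
\item Any two points $z$ and $z'$ of $\Lambda_F\cap F$ are joined by a path in $F$ that stays within distance $(3n+2)\delta$ of the segment $[z,z']$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k$ be the dimension of $F$, which we may assume is positive. Our assumption on $\ell$ gives $1/(k+1)\geq(2k+1)\delta$, so every point of $F$ has weight $(2k+1)\delta$ at some vertex.

For each vertex $v$, choose linearly independent edge vectors $u_1,\ldots,u_k$ of $F$ at $v$. Let $\Gamma_v$ be the group that they generate, and let $\Pi_v=[0,u_1]+\cdots+[0,u_k]$. Since $\delta v+[0,u_j]$ is contained in $\delta F$, we have
\begin{equation}\label{corner}
k\delta v+\Pi_v\subset k\delta F.
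\end{equation}
Thus the vectors in $\Pi_v$ have norm at most $k\delta$, and if $x\in F$ has weight $k\delta$ at $v$, then $x+\Pi_v\subset F$. Moreover, $x+\Pi_v$ meets every coset of $\Gamma_v$ in $\Lambda_F$. This proves (1).

For (2), we begin with the following observation.
\begin{itemize}
\item[$(*)$] Let $C\subset F$ be a compact convex set all of whose points have weight $k\delta$ at $v$. Then any two points of $\Lambda_F\cap(C+\Pi_v)$ that are congruent modulo $\Gamma_v$ are joined by a path in $C+\Pi_v$.
\end{itemize}
Indeed, as $z$ runs over a coset of $\Gamma_v$, the closed parallelepipeds $z-\Pi_v$ tile the affine span of $F$, and $z$ is in $C+\Pi_v$ exactly when its tile meets $C$. Since $C$ is connected, it is enough to join two points whose tiles share a point $x\in C$. Both of them lie in $x+\Pi_v$. Their coordinates in the basis $u_1,\ldots,u_k$ differ by $0$ or $\pm1$, and changing one coordinate at a time gives a path in $x+\Pi_v$.

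Now choose vertices $v$ and $w$ at which $z$ and $z'$, respectively, have weight $(2k+1)\delta$. Set $x=z+(k+1)\delta(w-v)$. Every point of the segment $[z,x]$ lies in $F$ and has weight $k\delta$ at $v$. By $(*)$, there is a path from $z$ to a point $z_1\in x+\Pi_v$ that stays within distance $(2k+1)\delta$ of $z$. By \eqref{corner}, the point $z_1$ has weight $(k+1)\delta$ at $w$.

It remains to join $z_1$ to $z'$. Both have weight $(k+1)\delta$ at $w$, so every point of
\[
C=[z_1,z']+\delta(F-w)
\]
lies in $F$ and has weight $k\delta$ at $w$. Let $u$ be an edge vector of $F$ at any vertex $a$. Every coset of $\Gamma_w$ in $\Lambda_F$ contains a point $z_2$ of $z'+\delta(a-w)+\Pi_w$, and then
\[
z_2+u\in z'+\delta(a+\ell u-w)+\Pi_w.
\]
So both $z_2$ and $z_2+u$ lie in $C+\Pi_w$. In other words, we can pass from any coset to its translate by any edge vector without leaving $C+\Pi_w$. Together with $(*)$, this shows that any two points of $\Lambda_F\cap(C+\Pi_w)$ are joined by a path in $C+\Pi_w$. This set contains $z_1$ and $z'$. It lies within distance $(k+1)\delta$ of $[z_1,z']$, and hence within distance $(3k+2)\delta$ of $[z,z']$.
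\end{proof}

We can now choose representatives. Set
\[
\theta=(4n+\textstyle{\frac72})\delta \mbox{ \ \ and \ \ } \sigma=(n+1)\theta,
\]
so that $\sigma<4(n+1)^2\delta$. Let $\rho$ be as in Proposition~\ref{decomposition}. For $y\in(1+\sigma)P$, let $F$ be the smallest face containing $\rho(y)$. Say that a lattice point $z$ is a \emph{rounding} of $y$ if
\[
z\in\Lambda_F\cap F \mbox{ \ \ and \ \ } \|z-\rho(y)\|_F\leq(n+\textstyle{\frac12})\delta.
\]
A \emph{$y$-step} is a pair $(z,z+u)$ of lattice points in $P$, where $u$ is an edge vector of $P$ at a vertex $v$ and
\begin{equation}\label{step}
y-z-u\in\delta v+(\sigma-\delta)P.
\end{equation}

\begin{proposition}\label{roundings}
Roundings have the following properties.
\begin{enumerate}
\item If $z$ is a rounding of $y$, then $y-z\in\sigma P$.
\item Any two roundings of $y$ are joined by a sequence of $y$-steps.
\item Any two sufficiently close points of $(1+\sigma)P$ have a common rounding. In particular, every point has a rounding.
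\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be the smallest face containing $\rho(y)$. We claim that if $z\in F$ and $\|z-\rho(y)\|_F\leq\theta-\delta$, then $y-z$ lies in $\sigma P$ and has weight $\delta$ at every point $w$ of $F$. Write $z-\rho(y)=(\theta-\delta)(x-x')$, with $x$ and $x'$ in $F$. By Proposition~\ref{decomposition}, the point $y-\rho(y)$ has weight $\theta$ at $((\theta-\delta)x+\delta w)/\theta$. Therefore
\[
y-z\in(\theta-\delta)x'+\delta w+(\sigma-\theta)P\subset\delta w+(\sigma-\delta)P,
\]
which proves the claim, and with it (1).

By Proposition~\ref{paths}, two roundings of $y$ are joined by a path in $F$ whose points are within distance
\[
(n+\textstyle{\frac12})\delta+(3n+2)\delta=\theta-\delta
\]
of $\rho(y)$. Let $z$ and $z+u$ be consecutive points on this path, with $u$ an edge vector of $F$ at $v$. The claim, with $w=v+\ell u$, gives \eqref{step}. This proves (2).

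For (3), fix $y_0$, and let $F_0$ be the smallest face containing $\rho(y_0)$. Choose $z_0\in\Lambda_{F_0}\cap F_0$ with $\|z_0-\rho(y_0)\|_{F_0}\leq n\delta$. Since $\rho$ is continuous and $P$ has finitely many faces, there is a neighborhood of $y_0$ on which the smallest face $F$ containing $\rho(y)$ contains $F_0$, and on which $\|\rho(y)-\rho(y_0)\|_F\leq\delta/2$. Then $z_0$ is a rounding of every point in this neighborhood. Now take a Lebesgue number for the resulting open cover of the compact set $(1+\sigma)P$.
\end{proof}

\begin{proposition}\label{general surjectivity}
Let $E$ be a vector bundle of level $t$, and let $s\geq\max\{t+\delta,\,4(n+1)^2\delta\}$ be rational. Then $\mu_{q,s}$ is surjective for all sufficiently large and divisible $q$.
\end{proposition}

\begin{proof}
Choose $q$ so that $q\delta$, $q\sigma$, and $qs$ are integers. Since $s>\sigma$, we may assume that $q\geq n$ and $q(s-\sigma)\geq n^2$. By Proposition~\ref{roundings}, we may also assume that any two points of $(1+\sigma)P$ whose difference lies in $\frac nq(P-P)$ have a common rounding. Write $\varphi=\varphi_q$ and $a=q(1+\sigma)$.

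The sections $\chi^{qy}$, for $y\in(1+\sigma)P\cap\frac1qM$, form a basis for $H^0(L^a)$. Choose a rounding $z(y)$ of each such $y$, and set
\[
\alpha(\chi^{qy})=\chi^{z(y)}\otimes\chi^{q(y-z(y))}\in V\otimes H^0(L^{q\sigma}).
\]
This gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to& B&\to& H^0(L^a)\otimes\OO_X&\to& L^a&\to&0\\[2pt]
&&\downarrow&&\downarrow{\scriptstyle\alpha}&&\|&&\\[2pt]
0&\to&\varphi^*\KK\otimes L^{q\sigma}&\to& V\otimes L^{q\sigma}&\to& L^a&\to&0,
\end{array}
\]
in which the top row defines $B$. Since $a\geq n$, the bundle $L^a$ is $0$-regular, and so $H^0(L^a)\otimes H^0(L^k)\to H^0(L^{a+k})$ is surjective for all $k\geq 0$. Hence $B$ satisfies the hypothesis of Lemma~\ref{resolution} with $r=0$. Let $C_\bullet\to B$ be the resulting resolution.

We claim that the composition $C_1\to B\to\varphi^*\KK\otimes L^{q\sigma}$ factors through the evaluation map from
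\[
C'=H^0(\varphi^*\KK\otimes L^{q\delta})\otimes L^{q\sigma-q\delta}.
\]
Since $C_1=H^0(B\otimes L^n)\otimes L^{-n}$, it is enough to show that $\alpha$ carries $H^0(B\otimes L^n)$ into the image $I$ of $H^0(C'\otimes L^n)$. The space $H^0(B\otimes L^n)$ is spanned by binomials
\[
\chi^{qy}\otimes\chi^{x}-\chi^{qy'}\otimes\chi^{x'},
\]
where $x$ and $x'$ are lattice points in $nP$ and $qy+x=qy'+x'$. Call this common sum $m$, and write $[z]$ for $\chi^z\otimes\chi^{m-qz}$. Then $\alpha$ sends the binomial to $[z(y)]-[z(y')]$.

Suppose $(z,z+u)$ is a $y$-step, with $v$ as in \eqref{step}, and let $x_0=y-z-u-\delta v$. Then $qx_0$ is a lattice point in $(q\sigma-q\delta)P$, and
\[
[z]-[z+u]=\big(\chi^z\otimes\chi^{q\delta v+qu}-\chi^{z+u}\otimes\chi^{q\delta v}\big)\cdot\chi^{qx_0+x}.
\]
The first factor is a section of $\varphi^*\KK\otimes L^{q\delta}$, and the second is a section of $L^{q\sigma-q\delta+n}$. So $[z]-[z+u]$ lies in $I$, and the same holds for $y'$-steps. Now $y$ and $y'$ have a common rounding $z_0$. By Proposition~\ref{roundings}, both $[z(y)]-[z_0]$ and $[z(y')]-[z_0]$ lie in $I$. This proves the claim.

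Finally, tensor everything with $G=\varphi^*E\otimes L^{q(s-\sigma)}$. For $2\leq j\leq n$, the bundle $C_j\otimes G$ is a sum of copies of $\varphi^*E\otimes L^k$ with $k\geq 0$, so $H^j(C_j\otimes G)=0$. The same vanishing holds for $j>n$, by dimension. It follows that
\[
H^1(C_1\otimes G)\longrightarrow H^1(B\otimes G)
\]
is surjective. On the other hand, $C'\otimes G$ is a sum of copies of $\varphi^*E\otimes L^{q(s-\delta)}$, and $s-\delta\geq t$, so $H^1(C'\otimes G)=0$. By the claim, the map
\[
H^1(B\otimes G)\longrightarrow H^1(\varphi^*\KK\otimes L^{q\sigma}\otimes G)
\]
is therefore zero. The connecting homomorphism on $H^0(L^a\otimes G)$ for the bottom row of the diagram factors through this map, so it is zero too. This says exactly that $\mu_{q,s}$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\ell=p+4(n+1)^2$. By Proposition~\ref{general surjectivity}, the hypothesis of the Syzygy Criterion holds with $\tau=4(n+1)^2\delta$. Since $\tau+p\delta=1$, the polytope $P$ satisfies $N_p$.
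\end{proof}

\section{Smooth polytopes}\label{smooth section}

Suppose now that $P$ is smooth and $\ell\geq 6n$. In this case $\varphi_q$ is flat, and we can work directly with the preimage of the diagonal in $X\times X$. Let $D_i$ be the invariant prime divisors on $X$, and let $\Omega$ be the cotangent bundle. For a line bundle $N$ and a number $c$, write $N\succeq c$ if $N\cdot C\geq c\,(L\cdot C)$ for every invariant curve $C$, and write $N\succ c$ if all of these inequalities are strict.

\begin{lemma}\label{intersections}
We have $\OO_X(-D_i)\succeq-\delta$ for all $i$. Furthermore, for any integer $k$, the sheaf $\varphi_{q*}L^k$ is a direct sum of line bundles $N$ such that $N\succeq k/q-(n+1)\delta$.
\end{lemma}

\begin{proof}
Let $C$ be the curve corresponding to an edge $[v,v']$. Number the facets so that facets $1,\ldots,n-1$ contain this edge, facet $n$ is the remaining one through $v$, and facet $n+1$ is the remaining one through $v'$. Then $D_n\cdot C=D_{n+1}\cdot C=1$, and $D_i\cdot C=0$ for $i>n+1$. The primitive inward normals satisfy
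\[
\nu_n+\nu_{n+1}+\sum_{i<n}(D_i\cdot C)\,\nu_i=0;
\]
see \cite[Section~6.4]{CLS}. The edge vectors $u_1,\ldots,u_n$ at $v$ form the basis dual to $\nu_1,\ldots,\nu_n$. So $v$ has lattice distance $L\cdot C$ from facet $n+1$, and for $i<n$ the point $v+\ell u_i$ of $P$ has lattice distance $L\cdot C-\ell(D_i\cdot C)$ from that facet. Hence $D_i\cdot C\leq\delta(L\cdot C)$ for all $i$, which is the first statement.

Let $D$ be an invariant divisor representing $L$. By Thomsen's formula \cite{Thomsen}, the sheaf $\varphi_{q*}L^k$ is the sum of the line bundles $\OO_X(\lfloor\frac kqD+\sum\<u,\nu_i\>D_i\rfloor)$, for $u\in\frac1qM/M$. Each of these is numerically equivalent to $\frac kqL-\sum f_iD_i$, with $0\leq f_i<1$. Since at most $n+1$ of the $D_i$ have nonzero degree on $C$, the second statement follows from the first.
\end{proof}

Let $q$ be a multiple of $\ell$, and let $A=L^{q\delta}$. Let $\Gamma\subset X\times X$ be the scheme-theoretic preimage of the diagonal under $\varphi_q\times\varphi_q$, with projections $\pi_1$ and $\pi_2$. It is a local complete intersection of dimension $n$, finite and flat over each factor. Its conormal bundle is $\Omega_\Gamma=\pi_2^*\varphi_q^*\Omega$. For each vertex $v$ and each edge vector $u$ at $v$, consider the section
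\[
g_{v,u}=\chi^{q\delta v+qu}\otimes\chi^{q\delta v}-\chi^{q\delta v}\otimes\chi^{q\delta v+qu}
\]
of $A\boxtimes A$. It vanishes on the part of $\Gamma$ over the dense torus and hence, by flatness, on all of $\Gamma$. Let $U_v$ be the affine chart corresponding to $v$. The characters of the edge vectors at $v$ are coordinates on $U_v$, so the sections $g_{v,u}$ generate the ideal of $\Gamma$ on $U_v\times U_v$. Therefore $\Gamma$ is their zero scheme in its open neighborhood
\[
U=\bigcup\nolimits_v U_v\times U_v.
\]
They may have other common zeros outside $U$.

Let $\WW$ be the sum of one copy of $(A\boxtimes A)^{-1}$ for each pair $(v,u)$. The sections $g_{v,u}$ give an exact sequence of vector bundles on $\Gamma$,
\begin{equation}\label{excess}
0\longrightarrow\NN\longrightarrow\WW|_\Gamma\longrightarrow\Omega_\Gamma\longrightarrow 0.
\end{equation}
Restricting to the diagonal, which lies in $\Gamma$, shows that $\varphi_q^*\Omega\otimes L^{2q\delta}$ is globally generated. Thus the fractional twist of $\Omega$ by $2\delta L$ is nef. We use this in the following variant of the Griffiths vanishing theorem.

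\begin{lemma}\label{symmetric}
If $N\succ 2(r+n)\delta$, then $H^i(\Sym^r\Omega\otimes N)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Filter $\OO_X$ by the ideals of the unions of all orbits of dimension at most $k$. The graded pieces are direct sums of the sheaves $\OO_Y(-\partial Y)=\omega_Y$, where $Y$ is an orbit closure and $\partial Y$ is its toric boundary. The bundle $\Omega|_Y$ is an extension of $\Omega_Y$ by the sum of the line bundles $\OO_Y(-D_i)$ with $D_i\supset Y$. By Lemma~\ref{intersections}, it is therefore enough to show that
\[
H^i(Y,\omega_Y\otimes\Sym^b\Omega_Y\otimes N')=0
\]
for $i>0$, whenever $0\leq b\leq r$ and $N'\succ 2(b+n)\delta$.

We may assume that $Y$ has dimension $k\geq 1$. Let $\pi:Z\to Y$ be the bundle of rank one quotients of $\Omega_Y$, with tautological class $\xi$. The group in question is $H^i(Z,b\xi+\pi^*(K_Y+N'))$. Since $K_Z=-k\xi+2\pi^*K_Y$ and $-K_Y=\partial Y$, we have
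\[
b\xi+\pi^*(K_Y+N')=K_Z+\pi^*\partial Y+H,
\]
where
\[
H=(b+k)(\xi+2\delta\pi^*L)+\pi^*\big(N'-2(b+k)\delta L\big).
\]
The first summand of $H$ is $\pi$-ample. It is also nef, because $\Omega_Y$ is a quotient of $\Omega|_Y$. The second summand is the pullback of an ample class, by the toric Kleiman criterion. So $H$ is ample. The divisor $\pi^*\partial Y$ is reduced with simple normal crossings, and hence $H^i(Z,K_Z+\pi^*\partial Y+H)=0$ for $i>0$ by Norimatsu's vanishing theorem \cite[Lemma~4.3.5]{Lazarsfeld}.
\end{proof}

The next lemma is the toric form of the subadditivity of Frobenius amplitude \cite{Arapura}.

\begin{lemma}\label{tensor}
Suppose $E$ has level $t$, and $G$ is a vector bundle such that $H^i(G\<s\>)=0$ for all $i>0$ and $s\geq t'$. Then $H^i((G\otimes E)\<s\>)=0$ for all $i>0$ and $s>t+t'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{resolution} to $\varphi_q^*G$ with $r=\lceil qt'\rceil$, and tensor the resolution with $\varphi_q^*E\otimes L^{qs}$. For large $q$ we have $qs-r-n^2\geq qt$, so the first $n$ terms have no higher cohomology. Hence neither does $\varphi_q^*(G\otimes E)\otimes L^{qs}$, and we conclude by Lemma~\ref{splitting}.
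\end{proof}

\begin{proposition}\label{smooth surjectivity}
Let $E$ be a vector bundle of level $t$, and let $s\geq\max\{t+\delta,\,n\delta\}$ be rational. Then $\mu_{q,s}$ is surjective whenever $q\delta$ and $qs$ are integers.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi_q$, and set $\GG=L^q\boxtimes(\varphi^*E\otimes L^{qs})$. The group of $q$-torsion points of the torus acts on the first factor of $X\times X$, preserving $\Gamma$ and $\GG$. Taking invariants in the restriction map
\begin{equation}\label{restriction}
H^0(X\times X,\GG)\longrightarrow H^0(\Gamma,\GG|_\Gamma)
\end{equation}
gives $\mu_{q,s}$. So it is enough to prove that \eqref{restriction} is surjective.

Let $\CC_\bullet$ be the Koszul complex of the sections $g_{v,u}$, tensored with $\GG$. Its term $\CC_i=\bigwedge^i\WW\otimes\GG$ is placed in cohomological degree $-i$. We factor \eqref{restriction} through hypercohomology as
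\[
H^0(X\times X,\GG)\to\HH^0(X\times X,\CC_\bullet)\to\HH^0(U,\CC_\bullet)\to H^0(\Gamma,\GG|_\Gamma),
\]
and show that each of the three maps is surjective.

For the first map, it suffices that $H^i(\CC_i)=0$ for $1\leq i\leq 2n$. The bundle $\CC_i$ is a sum of copies of
\[
L^{q(1-i\delta)}\boxtimes\big(\varphi^*E\otimes L^{q(s-i\delta)}\big).
\]
The first factor has no higher cohomology, since $\ell\geq 2n$. The second has vanishing $H^i$: for $i=1$ because $s-\delta\geq t$, for $2\leq i\leq n$ because $s\geq n\delta$, and for $i>n$ by dimension. The K\"unneth formula gives the required vanishing.

For the second map, cover $X\times X$ by $U$ and the complement of $\Gamma$. The complex $\CC_\bullet$ is exact on the intersection of these two open sets, so surjectivity follows from the Mayer--Vietoris sequence.

For the third map, note that the homology sheaves of $\CC_\bullet|_U$ are the bundles $\bigwedge^j\NN\otimes\GG|_\Gamma$ on $\Gamma$. Indeed, near any point of $\Gamma$ there is a frame for $\WW$ in which the map to $\OO_{X\times X}$ is given by a regular sequence of length $n$ followed by zeros. It therefore suffices to show that
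\[
H^{j+1}\big(\Gamma,\textstyle{\bigwedge^j}\NN\otimes\GG|_\Gamma\big)=0\quad\mbox{ for } 1\leq j\leq n-1.
\]
The sequence \eqref{excess} gives an exact sequence
\[
0\to\textstyle{\bigwedge^j}\NN\to\bigwedge^j\WW|_\Gamma\to\bigwedge^{j-1}\WW|_\Gamma\otimes\Omega_\Gamma\to\cdots\to\Sym^j\Omega_\Gamma\to 0.
\]
So we are reduced to showing that $\Sym^r\Omega_\Gamma\otimes\CC_k|_\Gamma$ has no higher cohomology, for nonnegative $r$ and $k$ with $r+k\leq n-1$. By base change, $\pi_{2*}\pi_1^*=\varphi^*\varphi_*$. Hence the push forward of this bundle by the finite map $\pi_2$ is a sum of bundles
\begin{equation}\label{summands}
\varphi^*(\Sym^r\Omega\otimes N\otimes E)\otimes L^{q(s-k\delta)},
\end{equation}
where $N$ is a summand of $\varphi_*L^{q(1-k\delta)}$. By Lemma~\ref{intersections}, we have $N\succeq(\ell-k-n-1)\delta$.

Set $G=\Sym^r\Omega\otimes N$ and $t'=(\frac12-k)\delta$. Let $s'\geq t'$, and suppose $q's'$ is an integer. By the projection formula and Lemma~\ref{intersections}, the cohomology of $\varphi_{q'}^*G\otimes L^{q's'}$ is a direct sum of cohomology groups of bundles $\Sym^r\Omega\otimes N''$ with
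\[
N''\succeq(\ell-2k-2n-\textstyle{\frac32})\delta.
\]
Since $\ell\geq 6n$ and $r+k\leq n-1$, the right hand side is at least $(2r+2n+\frac12)\delta$. Lemma~\ref{symmetric} now shows that $H^i(G\<s'\>)=0$ for all $i>0$ and $s'\geq t'$. Finally, $s-k\delta>t+t'$, so \eqref{summands} has no higher cohomology by Lemma~\ref{tensor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Take $\ell=\max\{6n,n+p\}$. By Proposition~\ref{smooth surjectivity}, the hypothesis of the Syzygy Criterion holds with $\tau=n\delta$. Since $\tau+p\delta\leq 1$, the polytope $P$ satisfies $N_p$.
\end{proof}

\section{Lower bounds}\label{lower}

Let $\ell(n,p)$ be the least positive integer such that every $n$-dimensional lattice polytope with edges of at least this length satisfies $N_p$. Theorem~\ref{main} shows that this number exists. Known examples bound it from below.

\begin{proposition}
For $n\geq 3$ and $p\geq 7$, we have
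\[
\max\left\{n-1,\ \frac{p+3}{3}\right\}\leq\ell(n,p)\leq p+4(n+1)^2.
\]
\end{proposition}

\begin{proof}
Ottaviani and Paoletti showed that $\OO_{\PP^n}(d)$ fails $N_p$ when $n\geq 2$, $d\geq 3$, and $p\geq 3d-2$ \cite{OP}. Taking $d=\lfloor(p+2)/3\rfloor$ gives a smooth polytope with edges of length $d$ that does not satisfy $N_p$. Hence $\ell(n,p)\geq d+1\geq(p+3)/3$.

For the other lower bound we use a simplex of the type considered in \cite{EW}. Let $Q$ be the convex hull of $0$, $e_1,\ldots,e_{n-1}$, and $(1,\ldots,1,n-1)$ in $\R^n$. Suppose $cQ$ contains a lattice point with last coordinate one. In the expression of this point in terms of the vertices, the last vertex has coefficient $1/(n-1)$, and each $e_i$ has coefficient at least $1-1/(n-1)$. So $c\geq n-2+1/(n-1)$, with equality attained by the point $(1,\ldots,1)$. Therefore $(1,\ldots,1)$ lies in $2(n-2)Q$, but it is not a sum of two lattice points in $(n-2)Q$. Thus $(n-2)Q$ has edges of length at least $n-2$ and is not normal.
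\end{proof}

In particular, $\ell(n,p)$ grows linearly in $p$ for each fixed $n\geq 3$, and the proposition determines it up to an absolute constant factor once $p\geq n^2$. For small $p$, the gap between $n$ and $n^2$ remains. In our argument it arises from the product of two losses, each linear in $n$, in Propositions~\ref{decomposition} and~\ref{paths}.

\begin{thebibliography}{CHPTW18}

\bibitem[Ara04]{Arapura}
D.~Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, with an appendix by D.~Keeler, Duke Math. J. \textbf{121} (2004), 231--267.

\bibitem[BL23]{BangereLacini}
P.~Bangere and J.~Lacini, \emph{Syzygies of adjoint linear series on projective varieties}, arXiv:2302.02517, 2023.

\bibitem[Cau20]{Caucci}
F.~Caucci, \emph{The basepoint-freeness threshold and syzygies of abelian varieties}, Algebra Number Theory \textbf{14} (2020), 947--960.

\bibitem[CHPTW18]{CHPTW}
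J.~Chou, M.~Hering, S.~Payne, R.~Tramel, and B.~Whitney, \emph{Diagonal splittings of toric varieties and unimodularity}, Proc. Amer. Math. Soc. \textbf{146} (2018), arXiv:1612.09208.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

\bibitem[EL93]{EL}
L.~Ein and R.~Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

\bibitem[EW91]{EW}
G.~Ewald and U.~Wessels, \emph{On the ampleness of invertible sheaves in complete projective toric varieties}, Results Math. \textbf{19} (1991), 275--278.

\bibitem[GP01]{GP}
F.~Gallego and B.~Purnaprajna, \emph{Some results on rational surfaces and Fano varieties}, J. Reine Angew. Math. \textbf{538} (2001), 25--55.

\bibitem[Gre84]{Green}
M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

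\bibitem[Gub12]{Gubeladze}
J.~Gubeladze, \emph{Convex normality of rational polytopes with long edges}, Adv. Math. \textbf{230} (2012), 372--389.

\bibitem[HH17]{HaaseHofmann}
C.~Haase and J.~Hofmann, \emph{Convex-normal (pairs of) polytopes}, Canad. Math. Bull. \textbf{60} (2017), arXiv:1410.6430.

\bibitem[HHM07]{HHM}
C.~Haase, T.~Hibi, and D.~Maclagan (organizers), \emph{Mini-workshop: Projective normality of smooth toric varieties}, Oberwolfach Rep. \textbf{4} (2007).

\bibitem[HSS06]{HSS}
M.~Hering, H.~Schenck, and G.~Smith, \emph{Syzygies, multigraded regularity and toric varieties}, Compos. Math. \textbf{142} (2006), 1499--1506.

\bibitem[JP20]{JP}
Z.~Jiang and G.~Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 815--846.

\bibitem[Laz04]{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

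\bibitem[OP01]{OP}
G.~Ottaviani and R.~Paoletti, \emph{Syzygies of Veronese embeddings}, Compositio Math. \textbf{125} (2001), 31--37.

\bibitem[Pay09a]{PayneSplittings}
S.~Payne, \emph{Frobenius splittings of toric varieties}, Algebra Number Theory \textbf{3} (2009), arXiv:0802.4302.

\bibitem[Pay09b]{PayneRoots}
S.~Payne, \emph{Lattice polytopes cut out by root systems and the Koszul property}, Adv. Math. \textbf{220} (2009), arXiv:0805.1252.

\bibitem[Tho00]{Thomsen}
J.~F.~Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra \textbf{226} (2000), 865--874.

\end{thebibliography}

\end{document}
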